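\documentclass[a4paper,oneside,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\kk{{\mathfrak k}}
\def\toto{\rightrightarrows}
\newcommand{\src}{\mathbf{s}}
\newcommand{\tgt}{\mathbf{t}}
\newcommand{\n}[1]{\left\lVert#1\right\rVert}
\newcommand{\m}[1]{\left\lvert#1\right\rvert}

\title{\textbf{Geodesics on non-separated Riemannian stacks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Del Hoyo and de Melo defined geodesics on a Riemannian stack by means of a groupoid metric presenting it. They showed that the choice is irrelevant when the stack is separated, and conjectured that it always is. We prove this conjecture, by characterizing the geodesics of an arbitrary Riemannian stack through a local minimizing property. We also extend their Hopf-Rinow theorem to every stack on which a geodesic is determined by its initial velocity, and give a version for every stack with Hausdorff orbit space. Examples show that, without some hypothesis, both implications of Hopf-Rinow are false.
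\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Some of the most natural quotients in Riemannian geometry are far from Hausdorff. The leaves of a Riemannian foliation may be dense, and so may the orbits of a group of isometries. The quotient topology then says very little, but the transverse geometry survives in a Lie groupoid $G\toto M$ and in the differentiable stack $[M/G]$ that it presents.

Metrics on these objects are due to del Hoyo and Fernandes \cite{dhf1,dhf2}. A groupoid metric $\eta$ assigns to each tangent vector of $M$ a normal norm $\n{w}_N$, which ignores the directions along the orbits. Two metrics with the same normal norm are called equivalent, and a metric on the stack is an equivalence class $[\eta]$. It induces a pseudo-distance $d_N$ on the orbit space $M/G$, studied for proper groupoids in \cite{ppt}.

Geodesics were introduced by del Hoyo and de Melo \cite{dhdm}, as the stacky curves that can be assembled from geodesics of $\eta$ orthogonal to the orbits. For separated stacks, those presented by proper groupoids, they characterized geodesics as the curves that minimize $d_N$ at each of their points, deduced that geodesics depend only on $[\eta]$, and proved a Hopf-Rinow theorem. They noted that linearizability together with a Hausdorff orbit space can stand in for properness. For general stacks, the independence of the representative $\eta$ was left as a conjecture \cite[Rmk 4.1]{dhdm}.

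\medskip

This paper deals with arbitrary Riemannian stacks. Here $d_N$ cannot detect geodesics, since it vanishes identically when the orbits are dense, so we localize the competing curves instead. A curve $a$ in $M$ with $\n{a'}_N=1$ is {\bf transversely minimizing} at $t_0$ if, within some neighborhood of $a(t_0)$, no curve from $a(t_0)$ to a nearby $a(t)$ has smaller normal length than $a$. The notion passes to stacky curves, and our first theorem reads as follows.

\begin{thm}[\ref{thm:minimizing}]
On any Riemannian stack, a stacky curve of unit speed is a geodesic if and only if it is transversely minimizing at every time.
\end{thm}

The condition involves nothing but the normal norm, and this settles the conjecture.

\begin{thm}[\ref{thm:invariance}]
Equivalent metrics on any Lie groupoid have the same stacky geodesics. More generally, a Riemannian Morita map induces a bijection between stacky geodesics.
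\end{thm}

The orbits need not be closed or of constant dimension, and $G$ need not be Hausdorff. The result is sharp in one respect: it cannot be upgraded from single geodesics to the exponential map, which as a stacky map does depend on $\eta$ (Example \ref{ex:exponential}).

Next we turn to completeness. A stack is {\bf geodesically complete} if each of its geodesics extends to $\R$. In general this neither implies nor follows from the completeness of $d_N$ (Examples \ref{ex:zigzag} and \ref{ex:punctured}). The hypothesis that we need is the {\bf Gauss property}, which asks that small balls of $M$ project onto balls of $d_N$. We show that it holds whenever $M/G$ is Hausdorff. It also holds whenever the stack has {\bf unique geodesics}, meaning that two geodesics on the same interval with the same velocity at one time are equal. For manifolds this is just the Hausdorff axiom. It is satisfied by separated stacks, by the quotients of all isometric actions, and by the leaf spaces of complete Riemannian foliations.

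\begin{thm}[\ref{thm:hopf-rinow}]
Suppose that a Riemannian stack with connected orbit space has the Gauss property. Then $d_N$ is complete if and only if every tangent vector is the velocity of a geodesic defined on $\R$, and in that case distances are realized by geodesics, up to orbit closure. If the stack has unique geodesics, then $d_N$ is complete if and only if the stack is geodesically complete.
\end{thm}

The Gauss property turns out to be equivalent to the part of Hopf-Rinow that concerns minimizing geodesics (Proposition \ref{prop:aiming}). In the last sentence of the theorem, uniqueness cannot be replaced by a Hausdorff orbit space (Example \ref{ex:bundle}). We do not claim to describe all the stacks on which the two notions of completeness happen to agree.

\medskip

Several ingredients come from earlier work. Our local model is a version, around one point, of the weak linearization by exponential maps of \cite{dhf1}, and we use it much as Molino's homothety lemma is used for singular Riemannian foliations \cite{molino}. The proof of Hopf-Rinow follows the classical scheme, as does that of \cite{dhdm}. The traces of horizontal geodesics in a metric quotient are studied in \cite{lt,kl}; the conjecture asks for more than equality of traces, namely for smooth curves of arrows, also across singular orbits. In the \'etale case, Haefliger's complete pseudogroups \cite{haefliger} are the model for our uniqueness criterion, and groupoids with complete $d_N$ appear in \cite{lott,hilaire}. Recent work beyond the proper case includes a Gauss lemma around embedded orbits \cite{mhv} and a Molino theory for regular Riemannian groupoids \cite{zhang}. We use neither.

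\medskip

{\bf Organization.}
In $\S 2$ we fix definitions and notation. In $\S 3$ we analyze curves near a point of an orbit. In $\S 4$ we characterize geodesics, prove the conjecture and discuss uniqueness. In $\S 5$ we study completeness.

\section{Background: metrics, curves and geodesics}

We collect what is needed from \cite{dh,dhf1,dhf2,dhdm}. Results of \cite{dhdm} are quoted with the numbering of the arXiv version.

\subsection{Riemannian groupoids}

Let $G\toto M$ be a Lie groupoid with source $\src$ and target $\tgt$. Manifolds are second countable, and $M$ and the source fibers are Hausdorff, but $G$ may not be. We write $O_x$ and $G_x$ for the orbit and the isotropy group of $x$, so that $\tgt:\src^{-1}(x)\to O_x$ is a principal $G_x$-bundle \cite[Thm 5.4]{mmbook}. The projection $\pi:M\to M/G$, $x\mapsto[x]$, is open.

A {\bf groupoid metric} $\eta$ is a metric on the manifold of composable pairs that is invariant under the natural action of $S_3$ and transverse to the multiplication \cite{dhf1}. We only use the metrics that it induces on $G$ and $M$. For these, $\src$ and $\tgt$ are Riemannian submersions, the inversion is an isometry, and the units are totally geodesic.

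Let $N_x=(T_xO_x)^\perp$ be the space of {\bf normal vectors} at $x$. The {\bf normal norm} $\n{w}_N$ of $w\in T_xM$ is the norm of its component in $N_x$. Two metrics are {\bf equivalent} if they have the same normal norm. A groupoid map is {\bf Morita} if it induces a homeomorphism of orbit spaces and isomorphisms of isotropy groups and of normal spaces. Such a map is an isomorphism of stacks \cite{dh}. It is {\bf Riemannian} if its differential preserves the normal norm.

Given an arrow $g:x\to y$ and $v\in N_x$, let $v^g\in T_gG$ be the horizontal lift of $v$ along $\src$. As $d\src(\ker d_g\tgt)=T_xO_x$, this vector is horizontal for $\tgt$ too. The {\bf normal representation} is $gv=d\tgt(v^g)\in N_y$. It acts by linear isometries, and the formula shows that $gv$ is continuous in the pair $(g,v)$. A geodesic that starts horizontally for a Riemannian submersion stays horizontal and projects to a geodesic. Hence, for small $t$,
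\begin{equation}\label{eq:exp}
\src(\exp_g(tv^g))=\exp_x(tv),\qquad \tgt(\exp_g(tv^g))=\exp_y(t\,gv).
\end{equation}
A geodesic is {\bf normal} if its velocities are normal vectors, when it lies in $M$, or of the form $v^g$, when it lies in $G$. By the above, it suffices to check this at one time.

Let $d$ be the Riemannian distance of $M$, with open balls $B_r(x)$. The {\bf normal pseudo-distance} $d_N([x],[y])$ is the infimum of the total lengths of finite sequences of curves in $M$ that lead from $O_x$ to $O_y$, each one starting in the orbit where the previous one ends. It is finite when $M/G$ is connected, it satisfies $d_N([x],[y])\leq d(x,y)$, and it is invariant under Riemannian Morita maps \cite[Cor 3.10]{dhdm}. Its open balls $B^N_r[x]$ are open in $M/G$.

\subsection{Stacky curves and geodesics}

An {\bf isomorphism} $h:a\cong b$ between smooth curves $a,b:I\to M$ is a smooth curve $h:I\to G$ with $\src h=a$ and $\tgt h=b$. The arrow $h(t)$ carries the normal component of $a'(t)$ to that of $b'(t)$.

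A {\bf stacky curve} $\alpha:I\to[M/G]$ on an open interval is a $G$-valued cocycle over an open cover of $I$, up to refinement and isomorphism. We can always use a {\bf good cover}, formed by intervals $U_i$ of which only consecutive ones meet. A cocycle then consists of curves $a_i:U_i\to M$, the {\bf local representatives}, and {\bf transitions} $g_i:a_i\cong a_{i+1}$ over $U_i\cap U_{i+1}$. Shrinking the overlaps is a refinement. Curves on compact intervals are understood to be restrictions of curves on open ones.

A {\bf tangent vector} $[v]$ to the stack is a normal vector modulo the normal representation. The {\bf velocity} $\alpha'(t)$ is the class of the normal component of $a_i'(t)$. Its norm is the {\bf speed}, which is continuous in $t$ \cite[Prop 3.6]{dhdm}. The {\bf normal length} of a piecewise smooth curve $c$ in $M$ is $\int\n{c'}_N$.

A stacky curve is a {\bf geodesic} if it has a cocycle in which all the $a_i$ and $g_i$ are normal geodesics. Geodesics have constant speed, and \eqref{eq:exp} gives two further facts.
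\begin{itemize}
\item[(G1)] Every tangent vector is the velocity of some geodesic. Two geodesics with the same velocity at $t_0$ agree near $t_0$.
\item[(G2)] Normal geodesic segments $a_j:[t_{j-1},t_j]\to M$, over a locally finite subdivision, and arrows $g_j$ with $g_ja_j'(t_j)=a'_{j+1}(t_j)$, can be assembled into a geodesic: prolong the segments slightly, and use as transitions the normal geodesics through the $g_j$. Conversely, cutting a geodesic inside the overlaps produces such data.
\end{itemize}

\section{Curves near an orbit}

In this section we fix a Riemannian groupoid and a point $x\in M$, and determine which curves through $x$ are isomorphic to normal geodesics. We write $K=G_x$, $\kk$ for its Lie algebra, and $D_r\subset N_x$ for the open ball of radius $r$.

\subsection{A local model}

A non-proper groupoid need not be linearizable around $O_x$, but its arrows close to the unit $1_x$ can still be described linearly (cf.\ \cite{dhf1}). Choose a small disc $P$ around $x$ in the manifold $O_x$, and a section $\sigma:P\to\src^{-1}(x)$ of $\tgt$ with $\sigma(x)=1_x$. For a small neighborhood $K_0$ of the identity of $K$ and a small $\epsilon$, define
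\begin{align*}
E&:P\times D_\epsilon\to M, & E(p,v)&=\exp_p(\sigma(p)v),\\
\Phi&:P\times K_0\times D_\epsilon\to G, & \Phi(p,k,v)&=\exp_{\sigma(p)k}(v^{\sigma(p)k}).
\end{align*}
The second exponential is taken in a Hausdorff neighborhood of $1_x$. By \eqref{eq:exp},
\begin{equation}\label{eq:phi}
\src\Phi(p,k,v)=\exp_x(v),\qquad \tgt\Phi(p,k,v)=E(p,kv).
\end{equation}
The map $E$ is the normal exponential of $P$, written in an orthonormal trivialization. After shrinking, it is a diffeomorphism onto an open set $U$. Let $S=\exp_x(D_\epsilon)$, and define $\rho:U\to\R$ by $\rho(E(p,v))=\n{v}$.

\begin{lemma}\label{lemma:model}
If $P$, $K_0$ and $\epsilon$ are small enough, the following hold.
\begin{enumerate}[(a)]
\item $\Phi$ is a diffeomorphism onto an open neighborhood of $1_x$ in $\src^{-1}(S)$.
\item The point $E(p,v)$ lies in the orbit of $\exp_x(v)$, and the tangent space to that orbit at $E(p,v)$ is $dE(T_pP\oplus\kk v)$.
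\item Away from $P$, the gradient $\nabla\rho$ is a unit normal vector. A piecewise smooth curve in $U$ from $P$ to a point $y$ has normal length at least $\rho(y)$.
\item If $B_r(x)\subset U$, the orbit of each $y\in B_r(x)$ contains a point $\exp_x(v)$ with $v\in N_x$ and $\n{v}\leq d(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(p,k)\mapsto\sigma(p)k$ parametrizes an open subset of $\src^{-1}(x)$. Thus $d\Phi$ at $(x,1,0)$ is an isomorphism onto $\ker d\src\oplus\{v^{1_x}:v\in N_x\}$, the tangent space of $\src^{-1}(S)$, and (a) follows.

By (a), for fixed $v$ the map $\Phi(\cdot,\cdot,v)$ parametrizes an open subset of the source fiber over $\exp_x(v)$. On this fiber $\tgt$ is a submersion onto the orbit. Differentiating the second equation of \eqref{eq:phi} at $(p,1)$ gives (b).

By the Gauss lemma for tubes \cite[Ch.~2]{gray}, $\nabla\rho$ is the unit velocity of the geodesics that leave $P$ orthogonally, and these are normal. Hence $\m{d\rho(w)}\leq\n{w}_N$ away from $P$. Integrating from the last time at which the curve meets $P$, we get (c).

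For (d), write $y=E(p,v)$. Almost minimizing curves from $x$ to $y$ stay in $B_r(x)$, so $\n{v}\leq d(x,y)$ by (c). Now use (b).
\end{proof}

\subsection{Transversely minimizing curves}

A curve tangent to the orbits of a linear action at all times but one may jump between orbits, as $t\mapsto t$ does for the dilations of $\R$. For orthogonal actions this cannot happen.

\begin{lemma}\label{lemma:lifting}
Let $v:(-\delta,\delta)\to N_x$ be a smooth curve with $v'(t)\in\kk v(t)$ for $t\neq0$. Then $v(t)=k(t)v(0)$ for a smooth curve $k$ in $K$ with $k(0)=1$.
\end{lemma}

\begin{proof}
Let $H$ be the closure of the image of $K$ in the orthogonal group of $N_x$. An $H$-invariant polynomial has zero derivative along $v$ for $t\neq 0$, so it is constant along $v$. Invariant polynomials separate the orbits of a compact group, hence $v$ stays in one $H$-orbit.

The image of $\kk$ in $\mathfrak{so}(N_x)$ is normalized by $K$, and therefore by $H$. It follows that the linear maps $\kk\to N_x$, $\xi\mapsto\xi v(t)$, all have the same rank. Their images form a smooth vector bundle over the interval, which contains $v'(t)$ for $t\neq0$ and by continuity for $t=0$. So there is a smooth curve $\xi$ in $\kk$ with $v'=\xi v$. Let $k$ be the curve in $K$ with $k(0)=1$ and right logarithmic derivative $\xi$. Then $k(t)v(0)$ and $v(t)$ solve the same linear equation with the same initial value.
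\end{proof}

Let $a:I\to M$ be a smooth curve with $\n{a'}_N=1$. We call $a$ {\bf transversely minimizing} at $t_0$ if there are a neighborhood $W$ of $a(t_0)$ and a $\delta>0$ such that, whenever $\m{t-t_0}<\delta$, each piecewise smooth curve in $W$ from $a(t_0)$ to $a(t)$ has normal length at least $\m{t-t_0}$.

Such a curve need not be a geodesic of $M$. The spiral $te^{it}$ is transversely minimizing for the rotations of the plane. The next result shows that it can always be straightened by arrows.

\begin{proposition}\label{prop:local}
Let $a$ be a smooth curve in $M$ with $a(0)=x$ and $\n{a'}_N=1$. The following are equivalent:
\begin{enumerate}[(i)]
\item near $0$, the curve $a$ is isomorphic to a normal geodesic;
\item $\rho(a(t))=\m{t}$ for small $t$;
\item $a$ is transversely minimizing at $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Let $h:b\cong a$, with $b$ a normal geodesic, and let $c$ be the normal geodesic of $G$ over $b$ with $c(0)=h(0)$. By \eqref{eq:exp}, $hc^{-1}$ is an isomorphism from $\exp_x(tv)$ to $a$, for a unit vector $v\in N_x$. It lies in $\src^{-1}(S)$ and passes through $1_x$ at time $0$. By Lemma \ref{lemma:model}(a) it equals $\Phi(p(t),k(t),tv)$ for small $t$. Thus $a(t)=E(p(t),tk(t)v)$, and $\rho(a(t))=\m{t}$.

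(ii)$\Rightarrow$(i). The second component of $E^{-1}a$ vanishes at $0$, so we can write $a(t)=E(p(t),tv(t))$ with $p$ and $v$ smooth. By (ii), $\n{v(t)}=1$. For $t\neq0$ we have
$$a'(t)=dE(0,v(t))+dE(p'(t),tv'(t))=\pm\nabla\rho+Y(t).$$
Since $v'\perp v$, we get $d\rho(Y)=0$. As $\nabla\rho$ is a unit normal vector, this gives
$$1=\n{a'(t)}_N^2=1+\n{Y(t)}_N^2.$$
So $Y(t)$ is tangent to the orbit, which by Lemma \ref{lemma:model}(b) means that $v'(t)\in\kk v(t)$. Lemma \ref{lemma:lifting} yields $v(t)=k(t)v(0)$. By \eqref{eq:phi}, the smooth curve $\Phi(p(t),k(t),tv(0))$ is an isomorphism from $\exp_x(tv(0))$ to $a$, for $t$ small.

(ii)$\Rightarrow$(iii). Take $W=U$ and apply Lemma \ref{lemma:model}(c).

(iii)$\Rightarrow$(ii). Lemma \ref{lemma:model}(c), applied to $a$, gives $\rho(a(t))\leq\m{t}$. Write $a(t)=E(p,w)$, and join $x$ to $a(t)$ by moving first inside $P$ up to $p$ and then radially. This path has normal length $\n{w}=\rho(a(t))$, and it can be taken in $W$ if $t$ is small. Hence $\rho(a(t))\geq\m{t}$.
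\end{proof}

Condition (i) is invariant under isomorphisms of curves, and therefore so is (iii). We may thus call a stacky curve of unit speed transversely minimizing at $t_0$ when one, or equivalently each, of its local representatives around $t_0$ is so.

\section{Geodesics on arbitrary Riemannian stacks}

Here we pass from local representatives to cocycles, and prove our first two theorems. We close with a criterion for the uniqueness of geodesics.

\subsection{From local to global}

Being a geodesic is a local property \cite[Lemma 4.6]{dhdm}. We include a proof, because changing the transitions of a cocycle can change the stacky curve (see Example \ref{ex:bundle}), and we must check that it does not.

Call $t_0$ {\bf regular} for a curve $a$ if $\dim O_{a(t)}$ is constant near $t_0$. This dimension is lower semicontinuous, so in every open interval the times that maximize it are regular.

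\begin{lemma}\label{lemma:cutoff}
Let $t_0$ be regular for $a:I\to M$, and let $k:a\cong a$ be an automorphism defined near $t_0$, with $k(t_0)$ a unit. Then $a$ has an automorphism over $I$ that agrees with $k$ near $t_0$, and consists of units outside any prescribed neighborhood of $t_0$.
\end{lemma}

\begin{proof}
Let $J$ be an interval around $t_0$ on which the orbit dimension is constant. On the manifold $Q=\{(t,g)\in J\times G:\src(g)=a(t)\}$, the map $F(t,g)=(t,\tgt(g))$ has rank $1+\dim O_{a(t)}$, which is constant. Choose coordinates $(y,z)$ on a box around $(t_0,k(t_0))$ in which $F(y,z)=(y,0)$.

The curves $(t,1_{a(t)})$ and $(t,k(t))$ have the same image $(t,a(t))$ under $F$, so near $t_0$ they read $(y(t),z_0(t))$ and $(y(t),z_1(t))$. Let $\chi$ be a bump function with small support, equal to $1$ near $t_0$. The curve $(y,z_0+\chi(z_1-z_0))$ still has that image, so it is an automorphism of $a$. We extend it by units.
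\end{proof}

\begin{proposition}\label{prop:locality}
A stacky curve that is represented by a normal geodesic near each time is a geodesic.
\end{proposition}

\begin{proof}
The curve has a cocycle $(a_i,g_i)$ over a good cover in which every $a_i$ is a normal geodesic. Pick $t_i\in U_i\cap U_{i+1}$ regular for $a_i$, and let $c_i$ be the normal geodesic of $G$ over $a_i$ with $c_i(t_i)=g_i(t_i)$. This arrow carries $a_i'(t_i)$ to $a'_{i+1}(t_i)$, so $c_i:a_i\cong a_{i+1}$ near $t_i$, by \eqref{eq:exp}.

Lemma \ref{lemma:cutoff} gives an automorphism $k_i$ of $a_i$ over $U_i$ that equals $c_i^{-1}g_i$ near $t_i$ and consists of units near $t_{i-1}$. The cocycle $(a_i,k_{i+1}g_ik_i^{-1})$ is isomorphic to the original one, and its transitions equal $c_i$ near $t_i$. After shrinking the overlaps around the $t_i$, they are all normal geodesics.
\end{proof}

\subsection{Geodesics are intrinsic}

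\begin{theorem}\label{thm:minimizing}
Let $(G\toto M,\eta)$ be any Riemannian groupoid. A stacky curve $\alpha:I\to[M/G]$ of unit speed is a geodesic if and only if it is transversely minimizing at every $t_0\in I$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:local}, $\alpha$ is transversely minimizing at $t_0$ exactly when it is represented by a normal geodesic near $t_0$. Now apply Proposition \ref{prop:locality}.
\end{proof}

We can now prove the conjecture of del Hoyo and de Melo.

\begin{theorem}\label{thm:invariance}
Let $\phi:(\tilde G\toto\tilde M,\tilde\eta)\to(G\toto M,\eta)$ be a Riemannian Morita map. A stacky curve $\alpha$ in $[\tilde M/\tilde G]$ is a geodesic if and only if $\phi\alpha$ is. In particular, equivalent metrics on a Lie groupoid have the same stacky geodesics.
\end{theorem}

\begin{proof}
The map $\phi$ induces bijections on stacky curves and on tangent vectors, and preserves speeds. By Proposition \ref{prop:locality}, the geodesics of speed zero are the curves locally represented by constants, and these correspond under $\phi$. After rescaling time, we may then assume that $\alpha$ has unit speed.

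Suppose that $\phi\alpha$ is a geodesic, and let $a$ represent $\alpha$ near $t_0$. Then $\phi a$ is transversely minimizing at $t_0$, with some neighborhood $W$. Curves in $\phi^{-1}(W)$ are mapped to curves in $W$ of the same normal length, so $a$ is transversely minimizing at $t_0$. By Theorem \ref{thm:minimizing}, $\alpha$ is a geodesic.

Suppose now that $\alpha$ is a geodesic, and fix $t_0$. Near $t_0$ there is a geodesic in $[M/G]$ with velocity $(\phi\alpha)'(t_0)$, which we can write as $\phi\beta$. By the previous paragraph $\beta$ is a geodesic, and $\beta'(t_0)=\alpha'(t_0)$. By (G1), $\alpha=\beta$ near $t_0$. Thus $\phi\alpha$ is locally a geodesic, and Proposition \ref{prop:locality} applies.

The last assertion is the case $\phi=\mathrm{id}$.
\end{proof}

\begin{example}\label{ex:action}
Let a Lie group $L$ act by isometries on $(M,\eta^M)$, and give $L$ a right invariant metric. The groupoid metric on $L\times M\toto M$ constructed in \cite[4.9]{dhf1} induces on $M$ the metric for which the action map $L\times M\to M$, with the product metric on its domain, is a Riemannian submersion. If $a$ is an $\eta^M$-geodesic orthogonal to the orbits, then $(1,a)$ is a horizontal geodesic orthogonal to their preimages. So the normal norm and the normal geodesics in $M$ are those of $\eta^M$. By Theorem \ref{thm:invariance}, every other groupoid metric with this normal norm has the same stacky geodesics, whether or not the action is proper.
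\end{example}

The isomorphisms that relate the geodesics of two equivalent metrics cannot always be chosen continuously in the initial velocity, even for a compact group.

\begin{example}\label{ex:exponential}
Let the unit quaternions act on $M=\mathbb H\times\R$ by left multiplication on the first factor, and let $\eta$ be as in Example \ref{ex:action}. The diffeomorphism $f(q,z)=(qe^{iz},z)$ is equivariant, so it defines an automorphism of the action groupoid. It preserves the normal norm: where $q\neq0$ this norm is given by $d\m{q}^2+dz^2$, read as a sum of two squares of differentials, and where $q=0$ the map $df$ is orthogonal. Hence $f_*\eta$ is equivalent to $\eta$.

The exponential maps of $\eta$ and $f_*\eta$ at the origin are the identity and $f$. An isomorphism between them near the origin would be a smooth function $k$, with values in the unit quaternions, such that $k(q,z)=qe^{iz}q^{-1}$ for $q\neq0$. For small $z\neq0$ this has no limit as $q\to0$. So the two exponentials are different stacky maps, although they agree on each line through the origin.
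\end{example}

\subsection{Uniqueness of geodesics}

A Riemannian stack has {\bf unique geodesics} if any two geodesics $I\to[M/G]$ with the same velocity at some time are equal. By Theorem \ref{thm:invariance}, this does not depend on the presentation. The following criterion isolates the role that properness plays in \cite[Cor 4.11]{dhdm}.

\begin{proposition}\label{prop:unique}
Suppose that, for all normal geodesics $a,b:I\to M$, each arrow $g$ with $ga'(t_0)=b'(t_0)$ is the value at $t_0$ of an isomorphism $a\cong b$ over the whole of $I$. Then $[M/G]$ has unique geodesics.
\end{proposition}

\begin{proof}
Present two geodesics with the same velocity at $t_*$ by cocycles $(a_i,g_i)$ and $(b_i,h_i)$ of normal geodesics over one good cover, with $t_*\in U_0$. The hypothesis provides $c_0:a_0\cong b_0$ over $U_0$.

Given $c_i:a_i\cong b_i$, pick $t_i\in U_i\cap U_{i+1}$ regular for $a_{i+1}$, and consider the isomorphism $e=h_ic_ig_i^{-1}:a_{i+1}\cong b_{i+1}$ near $t_i$. There is an isomorphism $c$ over $U_{i+1}$ with $c(t_i)=e(t_i)$. Extend $c^{-1}e$ to an automorphism $k$ of $a_{i+1}$ by Lemma \ref{lemma:cutoff}, and set $c_{i+1}=ck$. Then $c_{i+1}g_i=h_ic_i$ near $t_i$. We proceed in the same way for negative indices. Once the overlaps are shrunk, the $c_i$ form an isomorphism of cocycles.
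\end{proof}

\begin{example}\label{ex:unique}
The criterion applies in the following cases.
\begin{itemize}
\item Proper groupoids, by \cite[Prop 4.10]{dhdm}.
\item Groupoids with $G$ Hausdorff and complete, using the normal geodesic through $g$.
\item Isometric actions of any Lie group $L$ on any Riemannian manifold. By Example \ref{ex:action}, $L$ permutes the normal geodesics. If $g=(l,a(t_0))$, then $b=la$, and $(l,a(t))$ is the required isomorphism.
\item Groupoids of germs of complete pseudogroups of local isometries \cite{haefliger}. Completeness means that any two points have neighborhoods $V$ and $W$ such that each germ going from $V$ to $W$ extends to an element defined on all of $V$. Applied to $a(t_1)$ and $b(t_1)$, this continues an isomorphism past any time $t_1\in I$.
\end{itemize}
The holonomy pseudogroup of a Riemannian foliation with a complete bundle-like metric is complete \cite[App.~D]{molino}. So the leaf space of such a foliation has unique geodesics.
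\end{example}

\section{Complete Riemannian stacks}

From now on $M/G$ is connected. We relate geodesics to the pseudo-distance $d_N$, prove our Hopf-Rinow theorem, and show by examples where it stops.

\subsection{The Gauss property}

We say that the {\bf Gauss property} holds if each $x\in M$ satisfies
$$\pi(B_r(x))=B^N_r[x]\qquad\text{for all small } r>0.$$
The left side is always contained in the right side. For small $r$ it equals the projection of $\exp_x(D_r)$, by Lemma \ref{lemma:model}(d). As the sets $\pi(B_r(x))$ form a basis of neighborhoods of $[x]$, the Gauss property implies that $d_N$ induces the quotient topology. In particular, $d_N([x],[y])=0$ if and only if $[x]$ is in the closure of $[y]$.

\begin{proposition}\label{prop:gauss}
Suppose that $M/G$ is Hausdorff, or that $[M/G]$ has unique geodesics. Then $\pi(B_r(x))=B^N_r[x]$ whenever $B_r(x)$ has compact closure in $M$. In particular, the Gauss property holds.
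\end{proposition}

\begin{proof}
Write $\bar B_l(z)$ for the set of points at distance at most $l$ from $z$. We claim that if $a:[0,l]\to M$ is a unit normal geodesic, $z\in O_{a(0)}$, and $\bar B_l(z)$ is compact, then $O_{a(l)}$ meets $\bar B_l(z)$.

Suppose first that geodesics are unique. Move $a'(0)$ to $z$ by an arrow. The normal geodesic $b$ with the resulting initial velocity is defined on $[0,l]$, by compactness. It represents the same stacky geodesic as $a$, so $b(l)\in O_{a(l)}$.

Suppose next that $M/G$ is Hausdorff, so that the orbit relation is closed in $M\times M$. The set
$$A=\{t\in[0,l]:O_{a(t)}\cap\bar B_t(z)\neq\emptyset\}$$
contains $0$, and it is closed because $\bar B_l(z)$ is compact. If $t\in A$ and $t<l$, choose an arrow $g$ from $a(t)$ to a point of $\bar B_t(z)$. For small $h>0$, the point $\exp(h\,ga'(t))$ lies in $\bar B_{t+h}(z)$, and by \eqref{eq:exp} it lies in $O_{a(t+h)}$. Hence $\max A=l$, and the claim is proved.

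Now let $d_N([x],[y])<r$, and take a sequence of curves from $O_x$ to $O_y$ of total length less than $r$. Let $c$ be one of them. By Lemma \ref{lemma:model}(d), for each $t$ and all $t'$ near $t$, a normal geodesic of length at most $d(c(t),c(t'))$ runs from $c(t)$ to the orbit of $c(t')$. By compactness we can subdivide $c$ so that any two consecutive division points are related in this way, in one order or the other. Reversing some segments, we may therefore assume that the curves of the sequence are normal geodesics, with lengths $l_1,\dots,l_m$ adding up to less than $r$.

Starting from $x_0=x$, the claim gives successively a point $x_j$ in the orbit where the $j$-th segment ends, with $d(x_{j-1},x_j)\leq l_j$. It applies at each step because $\bar B_{l_j}(x_{j-1})$ is a closed subset of $M$ contained in $B_r(x)$. Finally, $x_m\in O_y\cap B_r(x)$.
\end{proof}

As a first consequence, the characterization of geodesics in \cite[Thm 4.17]{dhdm} holds in its original form for every Hausdorff orbit space, with no linearization assumed.

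\begin{corollary}
Suppose that $M/G$ is Hausdorff. A stacky curve $\alpha$ of unit speed is a geodesic if and only if each $t_0$ satisfies $d_N(\alpha(t_0),\alpha(t))=\m{t-t_0}$ for all $t$ near $t_0$.
\end{corollary}

\begin{proof}
Take $t_0=0$, let $a$ be a local representative, and use the local model at $x=a(0)$. By Lemma \ref{lemma:model}, $d_N([x],[a(t)])\leq\rho(a(t))\leq\m{t}$. So the metric condition implies (ii) of Proposition \ref{prop:local}, and if it holds at all times then $\alpha$ is a geodesic.

For the converse, note that $O_x$ is closed, and hence embedded. Indeed, by Baire's theorem some compact piece of the manifold $O_x$ has interior in the subspace topology, and local bisections move any point of $O_x$ to any other. Choose $r$ so that $B_{2r}(x)$ is relatively compact in $U$ and meets $O_x$ only in $P$. Let $y=\exp_x(v)$ with $v\in D_r$. If $d_N([x],[y])<\n{v}$, Proposition \ref{prop:gauss} at $y$ gives a curve from $y$ to $O_x$ of length less than $\n{v}$. It stays in $B_{2r}(x)$ and ends in $P$, contradicting Lemma \ref{lemma:model}(c). Hence $d_N([x],[\exp_x(v)])=\n{v}$, as required.
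\end{proof}

On a Riemannian manifold, complete or not, one can aim at any point: some geodesic will reach it in the shortest possible time, provided it lives long enough. Accordingly, we say that $v\in N_x$ {\bf aims at} $[y]$ if $\n{v}=d_N([x],[y])$ and every geodesic $\alpha:[0,1]\to[M/G]$ with $\alpha'(0)=[v]$ ends in the closure of $[y]$. The next result shows in particular that the Gauss property depends only on the Riemannian stack.

\begin{proposition}\label{prop:aiming}
The Gauss property holds if and only if, for all $x,y\in M$, some $v\in N_x$ aims at $[y]$.
\end{proposition}

\begin{proof}
Suppose that such vectors exist. Let $r$ be so small that $\exp_x$ is defined on $D_r$, let $[y]\in B^N_r[x]$, and let $v$ aim at $[y]$. The open set $\pi(B_r(x))$ contains $[\exp_x(v)]$, which is in the closure of $[y]$. So it contains $[y]$.

Conversely, assume the Gauss property, fix $[y]$, and write $f(z)=d_N([z],[y])$. We first show that, if $f(z)>0$, there is a unit vector $w\in N_z$ such that
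\begin{equation}\label{eq:descent}
f(\exp_z(tw))=f(z)-t\qquad\text{for small } t\geq0.
\end{equation}
Take $\delta<f(z)$ small. Following almost minimizing sequences of curves from $O_z$ to $O_y$ up to length slightly less than $\delta$, we find $[z_n]\in B^N_\delta[z]$ with $f(z_n)\to f(z)-\delta$. By the Gauss property, $[z_n]=[\exp_z(w_n)]$ with $w_n\in N_z$ and $\n{w_n}<\delta$. A subsequence of $(w_n)$ converges to some $u$ with $\n{u}\leq\delta$ and $f(\exp_z(u))=f(z)-\delta$. As $f$ is $1$-Lipschitz, $\n{u}=\delta$, and $w=u/\delta$ satisfies \eqref{eq:descent}.

Let $r=f(x)$. If $r=0$ the zero vector aims at $[y]$. Otherwise take $w\in N_x$ as in \eqref{eq:descent}, and let $\alpha:[0,r]\to[M/G]$ be any geodesic with $\alpha'(0)=[w]$. Let $t_0$ be the largest time such that $d_N(\alpha(t),[y])=r-t$ on $[0,t_0]$. By (G1), $t_0>0$.

Suppose that $t_0<r$. Represent $\alpha$ near $t_0$ by a normal geodesic $a$, and take $\tilde w$ as in \eqref{eq:descent} at $z=a(t_0)$. For small $h>0$,
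$$d\big(a(t_0-h),\exp_z(h\tilde w)\big)\geq f(a(t_0-h))-f(\exp_z(h\tilde w))=2h.$$
The broken geodesic of length $2h$ through these two points and $z$ is then minimizing in $M$, so it has no corner. Thus $\tilde w=a'(t_0)$, and \eqref{eq:descent} contradicts the choice of $t_0$. Hence $d_N(\alpha(r),[y])=0$, and $rw$ aims at $[y]$.
\end{proof}

\subsection{The Hopf-Rinow theorem}

\begin{theorem}\label{thm:hopf-rinow}
Let $([M/G],[\eta])$ be a Riemannian stack with connected orbit space and with the Gauss property; for instance, one with unique geodesics or with Hausdorff orbit space. The following are equivalent:
\begin{enumerate}[(a)]
\item every Cauchy sequence of $(M/G,d_N)$ converges;
\item the closed balls of $d_N$ are compact;
\item every tangent vector is the initial velocity of a geodesic defined on $\R$;
\item there is a point at which every tangent vector has this property.
\end{enumerate}
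When they hold, any $[x]$ is joined to the closure of any $[y]$ by a geodesic of length $d_N([x],[y])$. If the stack has unique geodesics, they are also equivalent to:
\begin{enumerate}[(a)]\setcounter{enumi}{4}
\item every geodesic extends to a geodesic defined on $\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Leftrightarrow$(b). Identifying points at distance zero turns $(M/G,d_N)$ into a length space. It is locally compact, because $d_N$ induces the quotient topology and $\pi$ is open. In a complete locally compact length space, closed balls are compact \cite[Prop 2.5.22]{bbi}. The converse is clear.

(b)$\Rightarrow$(c). It suffices to consider a unit vector $v\in N_x$. Since $\pi$ is open, for each integer $n\geq1$ the closed ball of radius $n$ around $[x]$ lies in $\pi(C_n)$ for some compact $C_n\subset M$. Choose $\epsilon_n>0$ such that unit geodesics starting in $C_n$ are defined on $[0,\epsilon_n]$.

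Start with a short segment of $\exp_x(tv)$. Suppose that segments as in (G2) have been chosen up to a time in $[n-1,n)$. The last endpoint is within distance $n$ of $[x]$, so an arrow moves the last velocity to a unit normal vector based in $C_n$. We add the corresponding segment of length $\epsilon_n$. Finitely many such steps take us to time $n$ or beyond. Doing the same for negative times, we obtain a geodesic on $\R$.

(c)$\Rightarrow$(d) is trivial.

(d)$\Rightarrow$(b). Let $[x]$ be the point in (d), and let $([y_n])$ be a bounded sequence. By Proposition \ref{prop:aiming} there are vectors $v_n\in N_x$ aiming at $[y_n]$. They are bounded, so we may assume that $v_n\to v$. Let $\alpha$ be a geodesic on $\R$ with $\alpha'(0)=[v]$. Cut its restriction to $[0,1]$ into segments $a_1,\dots,a_m$ and arrows $g_j$ as in (G2). By (G1) we may take $a_1'(0)=v$.

For large $n$ we perturb these data. Let $a^n_1$ be the normal geodesic with initial velocity $v_n$. Given $a_j^n$, converging to $a_j$ together with its derivative, choose arrows $g_j^n\to g_j$ with source $a_j^n(t_j)$, which is possible because $\src$ is a submersion. Let $a^n_{j+1}$ be the normal geodesic with velocity $g^n_j(a^n_j)'(t_j)$ at time $t_j$. These vectors converge to $a'_{j+1}(t_j)$, so for large $n$ the curve $a_{j+1}^n$ is defined on $[t_j,t_{j+1}]$, and it converges to $a_{j+1}$ together with its derivative.

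By (G2) we get geodesics $\alpha_n$ on $[0,1]$ with $\alpha_n'(0)=[v_n]$ and $\alpha_n(1)\to\alpha(1)$. As $v_n$ aims at $[y_n]$, we have $d_N(\alpha_n(1),[y_n])=0$, and so $[y_n]\to\alpha(1)$. Thus bounded sequences have convergent subsequences, which is (b).

The assertion on distances follows from (c) and Proposition \ref{prop:aiming}. By (G1), (e) implies (c). If geodesics are unique and (c) holds, then any geodesic is the restriction of a geodesic on $\R$ with the same velocity at one time, and (e) follows.
\end{proof}

By Example \ref{ex:unique}, the equivalence of (a) and (e) contains \cite[Thm 4.20]{dhdm}. It also applies to the stacks of the other three families listed there, whose orbits need not be closed.

\subsection{Counterexamples}

Our last examples are \'etale groupoids acting by local isometries of flat manifolds, so they are Riemannian groupoids \cite[Ex 2.12]{dhdm}. The first two are equivalence relations, and present non-Hausdorff manifolds.

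\begin{example}[Geodesically complete, with $d_N$ incomplete]\label{ex:zigzag}
Take copies $L_0,L_1,\dots$ of $\R$, and glue $L_n$ to $L_{n+1}$ by the identity along the interval $J_n=(-1)^n(2^{-n},2^{1-n})$. These intervals are pairwise disjoint. The coordinate $x$ descends to the quotient. It is $1$-Lipschitz for $d_N$, and affine along geodesics.

A path from $L_n$ to $L_{n+3}$ must visit the glued intervals $J_n$, $J_{n+1}$ and $J_{n+2}$ in this order. Their signs alternate, so no geodesic can do it. Each geodesic therefore meets finitely many sheets. Near a finite end of its domain, it avoids the endpoints of the intervals $J_n$ glued to those sheets. So it stays in a single sheet, along which it extends for all time.

The origins $p_n\in L_n$ satisfy $d_N(p_n,p_{n+1})\leq2^{2-n}$, and form a Cauchy sequence. A limit would have $x=0$, so it would be some $p_m$. But $d_N(p_m,p_n)\geq2^{-m}$ for all $n>m$.
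\end{example}

\begin{example}[With $d_N$ complete, but (c) false]\label{ex:punctured}
Glue $\R^2\setminus\{0\}$ to $\R^2$ by the identity along the open upper half-plane. A Cauchy sequence has a subsequence in one of the sheets, and its coordinates converge. If the limit belongs to that sheet, the subsequence converges to it. If the limit is the missing origin, the subsequence converges for $d_N$ to the origin of the other sheet. So $d_N$ is complete.

Consider a geodesic starting at the point $(-1,0)$ of the punctured sheet, with velocity $(1,0)$. Its coordinates are $(t-1,0)$. The sheets are disjoint over the horizontal axis, so it remains in the punctured one, and cannot be defined at $t=1$.
\end{example}

\begin{example}[Hausdorff, with (a)--(d) true and (e) false]\label{ex:bundle}
Let $V$ be the union of the intervals $(-\frac1n,-\frac1{n+1})$ for $n\geq1$. Consider the bundle of groups
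$$G=(\R\times\{0\})\cup(V\times\{1\})\subset\R\times\Z_2$$
over $M=\R$. Its orbit space is the complete metric space $\R$.

Choose a good cover $(U_n)_{n\geq2}$ of $(-1,0)$ with $-\frac1n\in U_n$ and with all overlaps inside $V$. Let $\alpha$ be the geodesic with $a_n(t)=t$ whose transitions are all the nontrivial element of $\Z_2$. If $\alpha$ extended past $0$, then on some interval $(-\delta,0)$ it would be isomorphic to the single curve $a(t)=t$. For large $n$ we would get continuous maps $c_n:U_n\to\Z_2$ with $(t,c_n(t))\in G$, and with $c_{n+1}\neq c_n$ on the overlaps. But the isotropy at $-\frac1n$ is trivial, so every $c_n$ is zero. Hence $\alpha$ does not extend. The same construction on a circle gives an example with compact orbit space.
\end{example}

\end{document}
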